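\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[Non-stationary spacetimes without radiation]{On the existence of non-stationary spacetimes without gravitational radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Penrose asked whether a spacetime which is vacuum near null and spatial infinity, and which has no incoming or outgoing radiation, must be stationary near null infinity. We show that the answer is negative for every finite order of differentiability of null infinity. The examples are asymptotically simple, satisfy the dominant energy condition, and have no local Killing field in the vacuum region. We also prove that linearized multipole fields which are polynomial in time and have zero radiation field are tangent to exact non-radiating vacuum solutions.
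\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bondi, van der Burg, and Metzner \cite{BBM}, Sachs \cite{Sachs}, and Penrose \cite{Penrose65}, the gravitational radiation of an isolated system has been measured by the news tensor at null infinity. A stationary system has no news. The converse is the eleventh of the fourteen problems posed by Penrose in 1982 \cite{Penrose82} (see also \cite[Section 7.5]{Coley}). Suppose that a spacetime is vacuum near null infinity and, in a suitable sense, near spatial infinity, and that there is neither incoming nor outgoing radiation. Must it be stationary near null infinity?

Affirmative answers are known under additional hypotheses. Papapetrou \cite{Papapetrou} considered fields which are stationary to the past of a null hypersurface. Time-periodic spacetimes were studied by Gibbons-Stewart \cite{GS}, Bi\v{c}\'ak-Scholtz-Tod \cite{BST}, and Alexakis-Schlue \cite{AS}. The result closest to Penrose's question is \cite[Theorem 1.3]{AS}. It gives stationarity near spatial infinity when, among other conditions, the curvature has expansions to \emph{all} orders at null infinity whose coefficients have finite limits at spatial infinity. The authors of \cite{AS} expect some regularity assumption of this kind to be necessary for such a local result.

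In the other direction, formal time-dependent solutions without news were already noticed in \cite{BBM}. In the linearized theory, a quadrupole moment which is linear in time does not radiate. For semilinear wave equations, solutions which do not radiate outside a light cone were constructed by Collot-Duyckaerts-Kenig-Merle \cite{CDKM} in the radial case and by C\^ote-Laurent \cite{CL} without symmetry. Penrose's question presents two further difficulties:
\begin{itemize}
\item[(1)] The news should vanish on both past and future null infinity, for all advanced and retarded times. A scattering problem prescribes it on only one of them.
\item[(2)] The Einstein equations are quasilinear and involve a gauge condition. Since the solutions are not obtained from an initial value problem, the usual propagation of the gauge is not available.
\end{itemize}

In this paper, we answer the question in the negative for null infinity of class $C^k$, where $k$ is finite and arbitrary. We overcome (1) by solving the vacuum equations for metrics which are holomorphic in $t$ on discs whose radius grows faster than $|x|$.

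We first fix the terminology. For $(t,x)\in\R\times\R^3$, let $r=|x|$ and $\omega=x/r$. We write $f=O_k(Ar^{-c})$ if $|\partial^pf|\le CAr^{-c-p}$ for $p\le k$, where $\partial$ denotes derivatives in $t$ and $x$. In harmonic coordinates, the Schwarzschild metric of mass $m$ is
\[
g_m=-\frac{r-m}{r+m}\,dt^2+\frac{r+m}{r-m}\,dr^2+(r+m)^2d\omega^2 .
\]
Let $r_*=r+2m\log(r-m)$ and $z=(r+m)^{-1}$. Using the coordinates $(t\mp r_*,z,\omega)$, we attach to $\R^4$ the boundaries $\scri^\pm=\{z=0\}\cong\R\times S^2$. The metric $z^2g_m$ is smooth up to $\scri^\pm$.

\begin{defi}
Let $k\ge3$. A Lorentzian metric $g$ on $\R^4$ is Schwarzschild to order $k$ at null infinity if $z^2g$ is of class $C^k$ up to $\scri^\pm$ and has the same $k$-jet as $z^2g_m$ at every point of $\scri^\pm$. Such a metric is $k$-asymptotically simple if every inextendible null geodesic has one endpoint on $\scri^-$ and one on $\scri^+$.
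\end{defi}

The news tensor, the rescaled Weyl tensor, and the Bondi mass are computed from the $3$-jet of $z^2g$ on $\scri^\pm$. For such a metric, therefore, the news and the radiative components of the Weyl tensor vanish on all of $\scri^\pm$, and the Bondi mass is constantly equal to $m$.

\begin{THM}\label{thm:main}
Let $k\ge3$ and $0<\gamma<1$. For every sufficiently small $m>0$, there is a smooth Lorentzian metric $g$ on $\R^4$ with the following properties.
\begin{itemize}
\item[(i)] It is globally hyperbolic and causally geodesically complete, and it satisfies the dominant and strong energy conditions.
\item[(ii)] In the region $r>4(1+|t|)^\gamma$, it is vacuum and real analytic, and $g-g_m=O_k(r^{-k-2})$ uniformly in $t$.
\item[(iii)] It is Schwarzschild to order $k$ at null infinity and $k$-asymptotically simple. In particular, it has no incoming and no outgoing radiation.
\item[(iv)] No open subset of the region in \textup{(ii)} carries a non-zero Killing field.
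\end{itemize}
\end{THM}

The region in (ii) is a neighborhood of spatial infinity and of the whole of $\scri^\pm$. Our second result shows that non-radiating vacuum regions exist in abundance. Let $\eta$ be the Minkowski metric, let $\Box=-\partial_t^2+\Delta$, and put
\[
h(g)^{\mu\nu}=|g|^{1/2}g^{\mu\nu}-\eta^{\mu\nu},\qquad |g|=-\det g,\qquad (Dh)^\nu=\partial_\mu h^{\mu\nu}.
\]
The linearized vacuum equations in harmonic gauge are $\Box h=0$ and $Dh=0$.

\begin{THM}\label{thm:multipoles}
Let $h_1$ be a real symmetric solution of $\Box h_1=0$, $Dh_1=0$ whose components are finite sums of terms $t^jr^{-d-j}Y(\omega)$, where $j\ge0$ and $d\ge2$ are integers and $Y$ is a spherical harmonic. Let $\mu\in\R$ and $k\ge3$. Then there is $N>1$ such that, for all small $\epsilon$, the region $\{r>1,\ |t|<r^N\}$ carries a real analytic vacuum metric $g$ with
\[
h(g)=h(g_{\epsilon\mu})+\epsilon h_1+O_k(\epsilon^2r^{-5/2}).
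\]
In particular, the radiation field $\lim r(g-g_{\epsilon\mu})$ vanishes on all of $\scri^\pm$.
\end{THM}

Theorem~\ref{thm:multipoles} allows any finite set of mass and current multipole moments of orders $l\ge2$ which are polynomials in $t$ of degree at most $l-1$. Theorem~\ref{thm:main} shows that no finite number of terms in the expansions at null infinity can detect stationarity, in contrast with the result of \cite{AS} on full expansions. Our metrics depend on $k$, and we make no claim about null infinity of class $C^\infty$. As in Penrose's question, no matter model is prescribed. The matter in Theorem~\ref{thm:main} is a slowly moving ball whose stresses are small compared with its density.

Section~\ref{sec:setup} sets up the equations and the function spaces. In Section~\ref{sec:wave}, we solve perturbed wave equations in these spaces by means of a Carleman estimate. In Section~\ref{sec:vacuum}, we treat the gauge condition and the nonlinearity, and prove Theorem~\ref{thm:multipoles}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:global}.

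\section{The Einstein equations with complex time}\label{sec:setup}

\subsection{Harmonic coordinates}
A metric $g$ near $\eta$ is an analytic function of $h=h(g)$, and the coordinates are harmonic if and only if $Dh=0$. Let $G$ be the Einstein tensor and $\mathfrak g=\eta+h$. By the formula of Landau and Lifshitz \cite[\S96]{LL},
\begin{equation}\label{eq:LL}
\mathcal G(h)^{\mu\nu}:=2|g|G^{\mu\nu}=\partial_\alpha\partial_\beta(\mathfrak g^{\mu\nu}\mathfrak g^{\alpha\beta}-\mathfrak g^{\mu\alpha}\mathfrak g^{\nu\beta})+\text{terms quadratic in }\partial h.
\end{equation}
If $Dh=0$, then $\mathcal G(h)$ equals
\[
E(h):=P_hh-Q(h),\qquad P_h=\Box+h^{\alpha\beta}\partial_\alpha\partial_\beta,
\]
where $Q(h)$ is a quadratic form in $\partial h$ with coefficients analytic in $h$. The contracted Bianchi identity gives
\begin{equation}\label{eq:Bianchi}
DE(h)=\Gamma(h)(\partial h,E(h))\qquad\text{if }Dh=0,
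\end{equation}
where $\Gamma(h)$ is bilinear and depends analytically on $h$. This is an analytic identity on a linear space of $3$-jets, so it also holds for complex $h$ which are holomorphic in $t$.

Let $\ee=\partial_t\otimes\partial_t$ and $h_*=-4r^{-1}\ee$. The components of $h_S=h(g_m)$ are
\[
h_S^{00}=1-\frac{(1+m/r)^3}{1-m/r},\qquad h_S^{0i}=0,\qquad h_S^{ij}=-\frac{m^2x^ix^j}{r^4}.
\]
Thus $Dh_S=0$, $E(h_S)=0$, and $h_S=mh_*+O_p(m^2r^{-2})$ for every $p$, when $r\ge1$ and $|m|\le\frac12$.

\subsection{Function spaces}
Fix $N>1$, an integer $n\ge10$, and $a\in\{\frac72,\frac92,\dots\}$. Let $T\ge1$ be a large parameter. Constants may depend on $N,n,a$, but not on $T$. Put $\delta=\min\{\frac14,\frac{N-1}2\}$, $s=\log r$, and
\[
\varphi(s)=Ns+\frac{1-e^{-2\delta s}}{2\delta},\qquad \rho=Te^{\varphi(s)}.
\]
Then $Tr^N\le\rho\le CTr^N$ for $r\ge1$, and $\varphi$ is strictly concave. Define
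\[
\mathcal U=\{(t,x)\in\C\times\R^3: r>1,\ |t|<\rho\},\qquad \Sigma=\{r>1,\ |t|=\rho\}.
\]
Writing $t=\rho e^{i\theta}$, we identify $\Sigma$ with the Riemannian product $(0,\infty)_s\times S^2_\omega\times S^1_\theta$. We call $\partial_s$, $\partial_\theta$, and the three rotation fields $\Omega_i$ the \emph{standard fields}. They span a Lie algebra, and they commute with
\[
J=-i\partial_\theta,\qquad K=1+|J|,\qquad \Lambda=(\tfrac14-\Delta_{S^2})^{1/2}.
\]
On spherical harmonics of degree $l$ we have $\Lambda=l+\frac12$. These operators act on tensors through their Cartesian components.

Let $H^p$ be the Sobolev spaces of $\Sigma$, where $H^p$ is the dual of $H_0^{-p}$ for $p<0$. We write $\|\cdot\|$ for the $L^2$ norm. Let $\pi_+$ be the projection onto the Fourier modes $J\ge0$, and put
\[
H^p_+=\pi_+H^p,\qquad X^p_c=r^{-c}H^p_+,\qquad \mathcal Y=\Lambda^{-1}X^{n-2}_{a+2+\delta},
\]
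with the induced norms. Note that $X^{n-1}_{a+9/4}\subset\mathcal Y$.

An element of $X^p_c$ is a series $u=\sum_{j\ge0}u_j(x)t^j$. We call it \emph{real} if all $u_j$ are real. On such series,
\[
r\partial_r=\partial_s-\varphi'J,\qquad \partial_t=\rho^{-1}e^{-i\theta}J .
\]
Hence $\partial_\alpha:X^{p+1}_c\to X^p_{c+1}$ is bounded. Apply the Sobolev inequality and the maximum principle in $t$ to the partial sums. It follows that for $p\ge4$, each $u\in X^p_c$ extends to $\mathcal U$, holomorphically in $t$, with
\begin{equation}\label{eq:sup}
u=O_{p-3}(\|u\|_{X^p_c}r^{-c}),\qquad |\partial_tu|\le C\|u\|_{X^p_c}\,\rho^{-1}r^{-c}.
\end{equation}
Multiplication $H^{p'}\times H^p\to H^p$ is bounded if $p'\ge3$ and $|p|\le p'$. In particular, $H^p_+$ is a Banach algebra for $p\ge3$.

\begin{lemma}\label{lem:ode}
Let $\kappa$ act on spherical harmonics of degree $l$ as multiplication by a number $\kappa_l$ with $C^{-1}(1+l)\le\kappa_l\le C(1+l)$. Then $\kappa+\varphi'J-\partial_s:H^{p+1}_+\to H^p_+$ is an isomorphism for every integer $p$.
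\end{lemma}

\begin{proof}
On the mode $(j,l)$, the operator is $\beta-\partial_s$ with $\beta=\kappa_l+j\varphi'$. Let $\lambda=1+j+l$. Then $\beta\ge\lambda/C$, and $\beta$ and its derivatives are $O(\lambda)$. For $p\ge0$, the $H^p$ norm on this mode is equivalent to $\sum_{i\le p}\lambda^{p-i}\|\partial_s^if\|$. The homogeneous solutions grow, and
\[
f\mapsto\int_s^\infty\exp\Big(-\int_s^{s'}\beta\Big)f(s')\,ds'
\]
is an inverse of norm at most $C/\lambda$ on $L^2$. The $s$-derivatives are estimated from the equation. For $p<0$, argue in the same way with the adjoint $\beta+\partial_s:H_0^{-p}\to H_0^{-p-1}$, which is inverted by integrating from $s=0$.
\end{proof}

We recall Calder\'on's commutator estimate \cite{Calderon} (see \cite[Section 3.6]{Taylor}): if $A$ is a classical pseudodifferential operator of order one on $S^2$ and $f$ is a scalar function, then $[A,f]$ has norm at most $C\|f\|_{C^1}$ on $L^2(S^2)$. The square root of a positive operator of Laplace type, such as $\Lambda$, is an operator of this kind \cite{Seeley}.

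\begin{lemma}\label{lem:comm}
For such an operator $A$, possibly matrix-valued, and $-1\le p\le n-2$,
\[
\|[A,f]v\|_{H^p}\le C\|f\|_{H^n}\|v\|_{H^p}.
\]
\end{lemma}

\begin{proof}
Let $p\ge0$ and apply at most $p$ standard fields. We obtain terms $[A',V'f]V''v$, where $A'$ has order one and $V',V''$ are products of $p',p''$ standard fields with $p'+p''\le p$. If $p'\le n-4$, then $V'f\in H^4\subset C^1$, and Calder\'on's estimate applies. Otherwise $V'f\in H^2$ and $V''v\in H^{n-3}$, so both terms of the commutator are in $L^2$. The case $p=-1$ follows by duality.
\end{proof}

\section{Solvability of the wave equation}\label{sec:wave}

Throughout this section we assume that
\begin{equation}\label{eq:small}
T^{-1}+\|h\|_{X^n_{1/2}}\le\varepsilon,
\end{equation}
where $\varepsilon>0$ is sufficiently small.

\begin{theorem}\label{thm:wave}
There is a linear operator $\mathcal R:\mathcal Y\to X^n_a$, of norm at most $C$, such that $P_h\mathcal RF=F$ for all $F\in\mathcal Y$.
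\end{theorem}

We follow the classical method of deducing solvability from a Carleman estimate for the adjoint \cite[Chapter VIII]{Hormander}. The operator $P_h$ is scalar, so we consider scalar functions. Since $r^2\Delta=(r\partial_r+\frac12)^2-\Lambda^2$, we have
\[
L:=r^{a+2}P_hr^{-a}=L_0+B,\qquad L_0=(\partial_s-b)^2-\Lambda^2,\qquad b=a-\tfrac12+\varphi'J,
\]
where $B=r^{a+2}(-\partial_t^2+h^{\alpha\beta}\partial_\alpha\partial_\beta)r^{-a}$. We regard these as differential operators on $\Sigma$ with complex coefficients. They preserve the range of $\pi_+$. Since $(r/\rho)^2\le T^{-2}e^{-4\delta s}$,
\begin{equation}\label{eq:B}
B=\sum_Vf_VV,\qquad \|e^{2\delta s}f_V\|_{H^n}\le C\varepsilon,
\end{equation}
where $V$ runs over the products of at most two standard fields. In particular, $e^{2\delta s}f_V$ is $O(\varepsilon)$ in $C^7$. A star denotes the formal adjoint in $L^2(\Sigma)$, so that $L_0^*=(\partial_s+b)^2-\Lambda^2$.

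\begin{proposition}\label{prop:Carleman}
If $v\in C_c^\infty(\Sigma)$ and $\pi_+v=v$, then
\[
\|e^{-\delta s}\Lambda^{-1}v\|_{H^2}\le C\|\pi_+L^*v\| .
\]
\end{proposition}

\begin{proof}
Let $M=\|e^{-\delta s}K^{-1/2}v\|_{H^2}$ and $M'=\|e^{-\delta s}\Lambda^{-1}v\|_{H^2}$. Multiplication by a function bounded in $C^1$ is continuous for each of the norms $\|K^{\pm1/2}\cdot\|$ and $\|\Lambda^{-1}\cdot\|$. Hence \eqref{eq:B} gives
\begin{equation}\label{eq:L0}
\|K^{-1/2}L_0^*v\|\le\|L^*v\|+C\varepsilon M,\qquad \|\Lambda^{-1}L_0^*v\|\le2\|L^*v\|+C\varepsilon M'.
\end{equation}

\emph{Step 1. The commutator.} On the mode $(j,l)$, write $L_0=\mathcal S-\mathcal A$ and $L_0^*=\mathcal S+\mathcal A$, with $\mathcal S=\partial_s^2+b^2-\Lambda^2$ and $\mathcal A=2b\partial_s+b'$. We have $b\ge1+j$, $b'=-2\delta je^{-2\delta s}$, and $b'''=4\delta^2b'$. Integration by parts on this mode yields
\begin{align*}
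4\,\mathrm{Re}\langle\mathcal Sv,\mathcal Av\rangle
&=\int\big(-8b'|v'|^2-8b^2b'|v|^2+2b'''|v|^2\big)\,ds\\
&=16\delta j\int e^{-2\delta s}\big(|v'|^2+(b^2-\delta^2)|v|^2\big)\,ds .
\end{align*}
Summing over the modes, we obtain
\[
\langle[L_0,L_0^*]v,v\rangle=\|L_0^*v\|^2-\|L_0v\|^2\ge16\delta\|e^{-\delta s}J^{3/2}v\|^2 .
\]
Since the operators are scalar, $[L,L^*]-[L_0,L_0^*]$ has order at most three. Its coefficients and their first two derivatives are $O(\varepsilon e^{-2\delta s})$. After one integration by parts, its quadratic form is bounded by
\[
C\varepsilon\|e^{-\delta s}K^{-1/2}v\|_{H^2}\|e^{-\delta s}K^{1/2}v\|_{H^1}\le C\varepsilon M^2.
\]
As $\langle[L,L^*]v,v\rangle\le\|L^*v\|^2$, we conclude that
\begin{equation}\label{eq:J}
16\delta\|e^{-\delta s}J^{3/2}v\|^2\le\|L^*v\|^2+C\varepsilon M^2 .
\end{equation}
This does not control the part $v_0$ of $v$ with $j=0$. On that part, $b$ is an integer, so $|b\pm\Lambda|\ge\frac12$. The factorization $L_0^*=(\partial_s+b-\Lambda)(\partial_s+b+\Lambda)$ then gives
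\begin{equation}\label{eq:zero}
\|v_0\|\le4\|L_0^*v_0\|\le4\|K^{-1/2}L_0^*v\| .
\end{equation}

\emph{Step 2. The other derivatives.} The function $w=e^{-\delta s}v$ satisfies
\[
(\partial_s+b+\delta)^2w-\Lambda^2w=e^{-\delta s}L_0^*v.
\]
The left side differs from $(\partial_s^2-\Lambda^2)w$ by terms of norm at most $C(\|K\partial_sw\|+\|K^2w\|)$. Moreover,
\[
\|(\partial_s^2-\Lambda^2)w\|^2=\|\partial_s^2w\|^2+2\|\Lambda\partial_sw\|^2+\|\Lambda^2w\|^2
\]
and $\|K\partial_sw\|^2\le\|\partial_s^2w\|\,\|K^2w\|$. Therefore
\begin{equation}\label{eq:ell1}
\|w\|_{H^2}\le C(\|L_0^*v\|+\|K^2w\|).
\end{equation}
Since $b\ge K$ and $\partial_s$ is skew-symmetric, we also have $\|K^2w\|\le\|(\partial_s+b+\delta)^2w\|$, by arguing on each mode. Hence
\begin{equation}\label{eq:ell2}
\|w\|_{H^2}\le C(\|L_0^*v\|+\|\Lambda^2w\|).
\end{equation}
Apply \eqref{eq:ell1} with $K^{-1/2}v$ in place of $v$, and use \eqref{eq:L0}, \eqref{eq:J}, and \eqref{eq:zero}. This gives $M\le C\|L^*v\|+C\sqrt\varepsilon M$. Next apply \eqref{eq:ell2} with $\Lambda^{-1}v$ in place of $v$. Since $\|e^{-\delta s}\Lambda v\|\le CM$, we get $M'\le C(\|L^*v\|+\varepsilon M'+M)$. Thus, for small $\varepsilon$,
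\begin{equation}\label{eq:MM}
M+M'\le C\|L^*v\| .
\end{equation}

\emph{Step 3. The negative frequencies.} We have $(1-\pi_+)L^*v=(1-\pi_+)B^*v$. Consider a term $fV$ of $B^*$, and write $f=\sum f_pe^{ip\theta}$. Then $|f_p|\le C\varepsilon p^{-2}e^{-2\delta s}$ for $p\ne0$, and
\[
(1-\pi_+)(fVv)=\sum_{p\ge1}f_{-p}e^{-ip\theta}\,\mathbf 1_{\{J<p\}}Vv .
\]
Since $K\le p$ on the modes $0\le J<p$, the norm of this sum is at most $C\varepsilon M\sum p^{-3/2}$. Hence $\|L^*v\|\le\|\pi_+L^*v\|+C\varepsilon M$, and the proposition follows from \eqref{eq:MM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
Let $\mathcal F^p=e^{-\delta s}\Lambda^{-1}H^p_+$. We need a bounded right inverse $\mathcal F^{n-2}\to H^n_+$ of $L$. If $F\in\mathcal F^{-2}$, Proposition~\ref{prop:Carleman} shows that
\[
|\langle F,v\rangle|\le C\|F\|_{\mathcal F^{-2}}\|\pi_+L^*v\|.
\]
The Riesz representation theorem, in the closure of the space of all $\pi_+L^*v$, provides $u\in H^0_+$ with $\pi_+Lu=F$. Since $L$ preserves the range of $\pi_+$, we have $Lu=F$. Thus $L$ has a bounded linear right inverse $\mathcal F^{-2}\to H^0_+$.

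To gain regularity, let $Z=\Lambda+b-\partial_s$. It commutes with $L_0$. By Lemma~\ref{lem:ode}, it is an isomorphism $H^{p+1}_+\to H^p_+$ and $\mathcal F^{p+1}\to\mathcal F^p$. The commutator $[b-\partial_s,B]$ is a second order differential operator whose coefficients are $O(\varepsilon)$ in $e^{-2\delta s}H^{n-1}$, and $[\Lambda,B]=\sum[\Lambda,f_V]V$. By Lemma~\ref{lem:comm}, the operator $[Z,B]:H^{p+2}_+\to e^{-2\delta s}H^p_+$ has norm $O(\varepsilon)$ for $-1\le p\le n-2$. Therefore
\[
Z^nLZ^{-n}-L=\sum_{i=0}^{n-1}Z^i[Z,B]Z^{-i-1}
\]
has norm $O(\varepsilon)$ as a map from $H^0_+$ to $e^{-2\delta s}H^{-1}_+\subset\mathcal F^{-2}$. By a Neumann series, $Z^nLZ^{-n}$ has a bounded right inverse $\mathcal R_0:\mathcal F^{-2}\to H^0_+$. Then $Z^{-n}\mathcal R_0Z^n$ is the required right inverse of $L$.
\end{proof}

\section{Vacuum solutions}\label{sec:vacuum}

The goal of this section is to correct approximate solutions of the vacuum equations on $\mathcal U$.

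\begin{theorem}\label{thm:vacuum}
There are $\varepsilon_0>0$ and $C_0$ with the following property. Suppose that $h_0$ is real, $Dh_0=0$, and
\[
T^{-1}+\|h_0\|_{X^{n+1}_{1/2}}+\|E(h_0)\|_{X^{n-1}_{a+9/4}}\le\varepsilon_0 .
\]
Then there is a real $u$ with $\|u\|_{X^n_a}\le C_0\|E(h_0)\|_{X^{n-1}_{a+9/4}}$ such that $h=h_0+u$ satisfies $Dh=0$ and $E(h)=0$. It defines a real analytic vacuum metric on $\mathcal U\cap\R^4$.
\end{theorem}

\subsection{The gauge condition}
We construct a complement of $\ker D$ which is preserved by $\Box$. The idea of inverting $D$ multipole by multipole comes from the formal post-Minkowskian scheme of Blanchet and Damour \cite{BD}.

Let $Y$ denote a homogeneous harmonic polynomial of degree $l$, and let $v$ denote a constant vector. Put $H_Y=Yx-r^2\nabla Y/(2l+1)$. The vector fields $\nabla Y$, $x\times\nabla Y$, and $H_Y$ have harmonic components, and they give the usual orthogonal decomposition of $L^2(S^2;\C^3)$.

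The following table lists symmetric tensors $\Theta$ whose components are homogeneous harmonic polynomials. Components which are not listed are zero. The last column is $\partial_i(f\Theta^{i\nu})$ for a function $f(r)$. It is a time component in (a) and (e), and a spatial vector in the other cases.
\[
\begin{array}{clll}
\text{(a)}&\Theta^{0i}=\partial_iY& l\ge1& l\,r^{-1}f'\,Y\\[2pt]
\text{(b)}&\Theta^{ij}=\partial_i\partial_jY& l\ge2&(l-1)r^{-1}f'\,\nabla Y\\[2pt]
\text{(c)}&\Theta^{ij}=\partial_i(x\times\nabla Y)_j+\partial_j(x\times\nabla Y)_i& l\ge2&(l-1)r^{-1}f'\,x\times\nabla Y\\[2pt]
\text{(d)}&\Theta^{ij}=Y\delta^{ij}& l\ge0& r^{-1}f'H_Y+\big(f+\frac{rf'}{2l+1}\big)\nabla Y\\[2pt]
\text{(e)}&\Theta^{0i}=x^i&& rf'+3f\\[2pt]
\text{(f)}&\Theta^{ij}=v^ix^j+x^iv^j-(v\cdot x)\delta^{ij}&&(rf'+3f)\,v\\[2pt]
\text{(g)}&\Theta^{ij}=x^i(x\times v)^j+x^j(x\times v)^i&&(rf'+5f)\,x\times v
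\end{array}
\]
Let $\pi_W$ be the orthogonal projection in $L^2(S^2)$ onto the closed span of these tensors. Let $W$ be the space of tensor fields $u$ with $\pi_Wu=u$ for each $t$ and $r$. Every $\Theta$ is an eigenvector of $\Lambda$. Hence $\pi_W$ commutes with $\Lambda$, and therefore with $\Box$.

\begin{lemma}\label{lem:proj}
The projection $\pi_W$ is a classical pseudodifferential operator of order zero on $S^2$.
\end{lemma}

\begin{proof}
Let $\widehat\Lambda=(\frac14-\sum_i\mathcal L_{\Omega_i}^2)^{1/2}$, where $\mathcal L$ is the Lie derivative. It commutes with $\Lambda$ and has the same principal symbol, so $\widehat\Lambda-\Lambda$ has order zero. By the Clebsch-Gordan decomposition, the spectrum of $\widehat\Lambda-\Lambda$ lies in $\{0,\pm1,\pm2\}$, and the tensors (a)--(c) span the eigenspaces for $1$ and $2$. The projection onto their span is thus a polynomial in $\widehat\Lambda-\Lambda$. The tensors (d) are orthogonal to them, and the projection onto their span is algebraic. Adding (e)--(g) changes the projection by a smoothing operator of finite rank.
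\end{proof}

\begin{lemma}\label{lem:div}
For $p\ge0$ and $c>3$, the map $D:W\cap X^{p+1}_c\to X^p_{c+1}$ has a bounded inverse $S$. If the components of $w\in X^p_{c+1}$ contain no spherical harmonics of degree at most two, then $Du=w$ has a solution $u\in W\cap X^{p+1}_c$ under the weaker assumption $c>0$.
\end{lemma}

\begin{proof}
For $u\in W$ we have $u^{00}=0$, so the equations are
\[
\partial_iu^{0i}=w^0,\qquad \partial_iu^{ij}=w^j-\partial_tu^{0j}.
\]
By the table, this system is triangular. The first equation determines the parts (a) and (e) of $u$. The $H_Y$ components of the second equation then determine (d). The remaining components determine (b), (c), (f), and (g).

Let $d$ be the degree of $\Theta$. The operator to be inverted on the radial profile $r^df$ is $r^{-1}(r\partial_r-d)$ in the cases (a)--(d), $r^{-1}(r\partial_r+2)$ in (e) and (f), and $r^{-1}(r\partial_r+3)$ in (g). We have
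\[
r^c(d-r\partial_r)r^{-c}=d+c+\varphi'J-\partial_s .
\]
Hence Lemma~\ref{lem:ode} applies for $c>0$ in the cases (a)--(d), and for $c>3$ in the others.

It remains to see that the angular factors are bounded uniformly in $l$. A homogeneous harmonic polynomial $H$ of degree $l$ satisfies $\|\nabla H\|^2=l(2l+1)\|H\|^2$ in $L^2(S^2)$. This gives $\|\Theta\|\le C\|x_i\Theta^{i\nu}\|$ in (a)--(c), and $\|H_Y\|^2=\frac{l+1}{2l+1}\|Y\|^2$ in (d). By Schur's lemma, $Y\mapsto\Theta$ is a multiple of an isometry in each family and degree, so the estimates can be summed. Under the hypothesis of the second statement, the parts (e)--(g) never occur.
\end{proof}

For $p\ge1$ and $c>3$, the operator $\Pi=1-SD$ is the bounded projection of $X^p_c$ onto $\ker D$ along $W$. It preserves real tensors and commutes with $\mathcal L_{\Omega_i}$. The norm of $F\in\mathcal Y$ is equivalent to the sum of the norms of $F$ and the $\mathcal L_{\Omega_i}F$ in $X^{n-2}_{a+2+\delta}$. Hence $\Pi$ is also bounded on $\mathcal Y$.

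\begin{proposition}\label{prop:gauge}
Assume \eqref{eq:small} with $\varepsilon$ small. For every symmetric tensor $F\in\mathcal Y$, there is $u\in X^n_a$ such that
\[
Du=0,\qquad \Pi P_hu=\Pi F,\qquad \|u\|_{X^n_a}\le C\|F\|_{\mathcal Y}.
\]
If $h$ and $F$ are real, then $u$ can be chosen real.
\end{proposition}

\begin{proof}
We may assume that $F=\Pi F$. Let $w=SD\mathcal RF\in W$. Since $\Pi\pi_W=0$ and $\pi_W$ commutes with $\Box$,
\[
\Pi P_h\Pi\mathcal RF=F-\Pi P_hw=F-\Pi[h^{\alpha\beta}\partial_\alpha\partial_\beta,\pi_W]w .
\]
We claim that the last commutator has norm $O(\varepsilon)$ from $X^n_a$ to $\mathcal Y$. For a term $fV$ as in \eqref{eq:B},
\[
[fV,\pi_W]=f[V,\pi_W]+[f,\pi_W]V,\qquad \Lambda[f,\pi_W]=[\Lambda,f]\pi_W-[\Lambda\pi_W,f].
\]
By Lemma~\ref{lem:proj}, $[V,\pi_W]$ maps $H^n$ to $H^{n-1}$. By Lemma~\ref{lem:comm}, $\Lambda[f,\pi_W]$ maps $H^{n-2}$ to $e^{-2\delta s}H^{n-2}$ with norm $O(\varepsilon)$. This proves the claim. Hence $\Pi P_h\Pi\mathcal R$ is invertible on $\mathcal Y\cap\ker D$, which gives $u$. For real data, replace $u$ by the average of $u(t,x)$ and $\overline{u(\bar t,x)}$.
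\end{proof}

\subsection{The nonlinear equation}
We use the fixed point theorem of Fan \cite{Fan} and Glicksberg \cite{Glicksberg}. It states that a set-valued map of a non-empty compact convex subset of a Hausdorff locally convex space into itself has a fixed point, provided its graph is closed and its values are non-empty and convex.

\begin{proof}[Proof of Theorem~\ref{thm:vacuum}]
We have $E(h_0+u)=P_{h_0+u}u-F(u)$, where
\begin{equation}\label{eq:F}
F(u)=-E(h_0)-u^{\alpha\beta}\partial_\alpha\partial_\beta h_0+Q(h_0+u)-Q(h_0).
\end{equation}
Let $e_0=\|E(h_0)\|_{X^{n-1}_{a+9/4}}$, and let $\mathcal B$ be the set of real $u\in X^n_a$ with $Du=0$ and $\|u\|_{X^n_a}\le C_0e_0$. It is convex, and it is compact and metrizable in the weak topology. Since $F(u)$ contains only first derivatives of $u$, the product estimates give
\[
\|F(u)\|_{X^{n-1}_{a+9/4}}\le e_0+C(\varepsilon_0+\|u\|_{X^n_a})\|u\|_{X^n_a}\le2e_0
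\]
on $\mathcal B$, if $\varepsilon_0$ is small in terms of $C_0$. To $u\in\mathcal B$ we assign the convex set
\[
\{u'\in\mathcal B:\ \Pi(P_{h_0+u}u'-F(u))=0\}.
\]
By Proposition~\ref{prop:gauge}, this set is non-empty if we first fix $C_0$ large and then $\varepsilon_0$ small.

Suppose that $u_i\to u$ and $u_i'\to u'$ weakly in $\mathcal B$. By Rellich's theorem, the convergence holds in $C^2_{loc}$. The sequence $P_{h_0+u_i}u_i'-F(u_i)$ is bounded in $X^{n-2}_{a+2}$, so it converges weakly in that space to $P_{h_0+u}u'-F(u)$. As $\Pi$ is weakly continuous, the graph is closed.

Let $u$ be a fixed point and $h=h_0+u$. Then $Dh=0$, $E(h)\in X^{n-2}_{a+2}$, and $\Pi E(h)=0$. Thus $E(h)=SDE(h)$. By Lemma~\ref{lem:div} and \eqref{eq:Bianchi},
\[
\|E(h)\|_{X^0_{a+2}}\le C\|DE(h)\|_{X^0_{a+3}}\le C\varepsilon_0\|E(h)\|_{X^0_{a+2}} .
\]
Hence $E(h)=0$ on $\Sigma$, and so on $\mathcal U$.

Finally, write $t=t_1+it_2$. Since $h$ is holomorphic in $t$, it solves
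\[
E(h)+2(\partial_{t_1}^2+\partial_{t_2}^2)h=0
\]
on $\mathcal U\subset\R^5$, where $\partial_t$ is read as $\partial_{t_1}$. The principal part is a small perturbation of $\Delta+\partial_{t_1}^2+2\partial_{t_2}^2$. Solutions of class $C^3$ of analytic elliptic systems of second order are analytic \cite{Morrey}. Hence $h$ is real analytic.
\end{proof}

\subsection{Time-dependent multipoles}

\begin{proof}[Proof of Theorem~\ref{thm:multipoles}]
Let $a=\frac72$ and $n=k+7$. The interaction of the mass with the terms $d=2$ of $h_1$ decays too slowly for Theorem~\ref{thm:vacuum}, so we first remove it. Let $h_1'$ be the sum of these terms. By homogeneity, it solves the linearized equations.

Let $E_2$ be the symmetric bilinear form giving the quadratic part of $E$. If $\Box v=0$ and $Dv=0$, then \eqref{eq:Bianchi} gives $DE(\lambda v)=O(\lambda^3)$, and so $DE_2(v,v)=0$. By polarization, $F=-2E_2(h_*,h_1')$ satisfies $DF=0$.

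The components of $F$ are finite sums of terms $t^jr^{-5-j}Y(\omega)$. By solving Euler equations in $r$, starting from the highest power of $t$, we find a real solution of $\Box y=F$ whose components are finite sums of terms $t^jr^{-3-j}(\log r)^pY(\omega)$. Then $w=Dy$ satisfies $\Box w=0$. Consider the part of $w$ in spherical harmonics of degree at most two. Its leading coefficient in $t$ is harmonic and $o(r^{-3})$, and hence zero. So this part vanishes.

A term $t^jr^{-d-j}(\log r)^pY(\omega)$ belongs to $X^{n+1}_c$ if $c<d-j(N-1)$. Choose $N$ so close to $1$ that this holds with $c=d-\frac1{12}$ for all terms of $h_1$ and $y$, and then fix $T\ge2/\varepsilon_0$. By Lemma~\ref{lem:div}, there is a real $y'\in W\cap X^{n+1}_{3-1/12}$ with $Dy'=w$. Since $\Box y'\in W$ and $D\Box y'=0$, the same lemma shows that $\Box y'=0$. Thus $h_2=y-y'$ satisfies $Dh_2=0$ and $\Box h_2=F$.

Let $m=\epsilon\mu$ and $h_0=h_S+\epsilon h_1+\epsilon^2\mu h_2$. In the expansion of $E(h_0)=E(h_0)-E(h_S)$, the term $\epsilon^2\mu\Box h_2$ cancels $2\epsilon^2\mu E_2(h_*,h_1')$. Assign the orders $1$, $2$, and $3$ to $h_*$, $h_S-mh_*$, and $h_2$, and the order $d$ to a term of $h_1$. Every remaining term is $O(\epsilon^2)$, has two derivatives, and contains two or three factors whose orders add up to at least $4$. Each factor loses at most $\frac1{12}$ in the weight. Hence $E(h_0)$ is $O(\epsilon^2)$ in $X^{n-1}_{6-1/4}=X^{n-1}_{a+9/4}$. The result follows from Theorem~\ref{thm:vacuum} and \eqref{eq:sup}. Its last assertion holds because $h_1=O(r^{-2})$ for $|t|\le2r$.
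\end{proof}

\section{Complete spacetimes without radiation}\label{sec:global}

Let $k$ and $\gamma$ be as in Theorem~\ref{thm:main}. We take $N=1/\gamma$, $a=k+\frac52$, and $n=k+7$. Let $m>0$ and $\sigma=m+T^{-1}$. The constants in this section do not depend on $m$ or $T$. Define
\[
R(t)=4(1+t^2/T^2)^{\gamma/2},\qquad \mathcal V=\{(t,x)\in\R^4:r>R(t)\}.
\]
The set $\mathcal V$ contains the region in Theorem~\ref{thm:main}(ii), and $\{r\ge R(t)/3\}\subset\mathcal U$. Moreover,
\begin{equation}\label{eq:R}
|R'|+|RR''|\le CT^{-1},\qquad |R'|\le CR/(1+|t|).
\end{equation}

\subsection{The vacuum region}
Fix an integer $q\ge a+N$. Let $Y=\mathrm{Re}(x^1+ix^2)^q$ and $\Phi=r^{-2q-1}Y$, and define
\[
h_1^{00}=T^{-2}\,t\,\Phi,\qquad h_1^{0i}=T^{-2}\,\frac{r^{1-2q}\,\partial_iY}{q(2q-1)},\qquad h_1^{ij}=0 .
\]
The functions $\Phi$ and $h_1^{0i}$ are harmonic, and $\partial_ih_1^{0i}=-T^{-2}\Phi$. Hence $\Box h_1=0$ and $Dh_1=0$. Also $\|h_1\|_{X^{n+1}_a}\le C/T$. By \eqref{eq:F} and the identity preceding it, with $h_S$ and $mh_1$ in place of $h_0$ and $u$, we see that $E(h_S+mh_1)$ is $O(m^2)$ in $X^{n-1}_{a+9/4}$. For small $\sigma$, Theorem~\ref{thm:vacuum} gives a vacuum solution
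\begin{equation}\label{eq:h}
h=h_S+mh_1+u,\qquad \|u\|_{X^n_a}\le Cm^2 .
\end{equation}
By \eqref{eq:sup},
\begin{equation}\label{eq:hest}
h-h_S=O_k(m\sigma r^{-a}),\qquad h-mh_*=O_k(m\sigma r^{-2}),\qquad |\partial_th|\le\frac{Cr^{-a}}{1+|t|}.
\end{equation}

\begin{proposition}\label{prop:Killing}
Fix $T$ large. If $m$ is sufficiently small, then the metric defined by \eqref{eq:h} has no non-zero Killing field on any open subset of $\mathcal V$.
\end{proposition}

\begin{proof}
Suppose that this fails for a sequence $m\to0$. On a simply connected analytic pseudo-Riemannian manifold, a Killing field on a connected open subset extends to the whole manifold (\cite{Nomizu}, see also \cite{Chrusciel}). Hence we have Killing fields on $\mathcal V$, and we normalize their $1$-jets at a fixed point. The $1$-jet of a Killing field satisfies a linear ordinary differential equation along curves, with coefficients given by the connection and the curvature. So a subsequence converges in $C^1_{loc}$ to a non-zero Killing field $\xi=\xi_1+\xi_0$ of $\eta$, where $\xi_1$ is a Lorentz generator and $\xi_0$ is a translation.

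By \eqref{eq:h}, $h/m\to h_*+h_1$ in $C^3_{loc}$. A Killing field preserves the curvature tensor. Dividing by $m$ and passing to the limit, we obtain $\mathcal L_\xi(\mathsf R_*+\mathsf R_1)=0$, where $\mathsf R_*$ and $\mathsf R_1$ are the linearized curvature tensors of $h_*$ and $h_1$. By analyticity, this holds for all $r>0$. The components of
\[
\mathcal L_{\xi_1}\mathsf R_*,\qquad \mathcal L_{\xi_0}\mathsf R_*,\qquad \mathcal L_{\xi_1}\mathsf R_1,\qquad \mathcal L_{\xi_0}\mathsf R_1
\]
are homogeneous in $(t,x)$ of the distinct degrees $-3$, $-4$, $-q-2$, and $-q-3$. Hence each of these tensors vanishes.

The full contraction of $\mathsf R_*$ with itself is $48r^{-6}$, so $\xi_1r=\xi_0r=0$. Thus $\xi_1$ is a spatial rotation and $\xi_0$ is a multiple of $\partial_t$. A direct computation gives
\[
(\mathsf R_1)_{0i0j}=\tfrac14T^{-2}\,t\,\partial_i\partial_j\Phi .
\]
It follows that $\xi_0=0$ and $\partial_i\partial_j(\xi_1\Phi)=0$. Since $\xi_1\Phi$ decays, $\xi_1Y=0$. The maximum set of $Y$ on $S^2$ consists of $q\ge3$ points, and the rotation field $\xi_1$ must vanish at each of them. Hence $\xi_1=0$, a contradiction.
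\end{proof}

\subsection{The matter region}
Let $\varrho$ be a smooth, radial, non-increasing function on $\R^3$ of integral one, which is positive for $|y|<1$ and zero for $|y|\ge1$. Let $U_0$ be its Newtonian potential, so that $\Delta U_0=-4\pi\varrho$ and $U_0=|y|^{-1}$ for $|y|\ge1$. Put $U(t,x)=R^{-1}U_0(x/R)$. Let $\chi$ be a smooth function which is $0$ on $[0,\frac13]$ and $1$ on $[\frac12,\infty)$. We define a smooth metric $g$ on $\R^4$ by
\begin{equation}\label{eq:g}
h(g)=\tilde h:=-4mU\ee+\chi(r/R)\,(h-mh_*).
\end{equation}
Note that $\tilde h=h$ on $\mathcal V$.

\begin{proposition}\label{prop:DEC}
For small $\sigma$,
\[
\mathcal G(\tilde h)=16\pi mR^{-3}\varrho(x/R)\,\big(\ee+O(\sigma)\big)\qquad\text{on }\R^4 .
\]
In particular, $g$ satisfies the dominant and strong energy conditions.
\end{proposition}

\begin{proof}
Let $\mathcal G'$ be the linearization of $\mathcal G$ at $0$. By \eqref{eq:LL}, $\mathcal G'(f\ee)=(\Delta f)\ee+O(|\partial\partial_tf|)$ for any function $f$. Write $|v|_2=|\partial^2v|+R^{-1}|\partial v|+R^{-2}|v|$. If $|v|_2$ and $|w|_2$ are $O(mR^{-3})$ at a point, then \eqref{eq:LL} also gives
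\begin{equation}\label{eq:taylor}
|\mathcal G(v+w)-\mathcal G(v)-\mathcal G'w|\le Cm|w|_2
\end{equation}
at that point.

Suppose that $r\le R/2$. By \eqref{eq:R}, $|\partial\partial_tU|\le C\sigma R^{-3}$. By \eqref{eq:hest}, the second term of \eqref{eq:g} is $O(m\sigma R^{-3})$ in the norm $|\cdot|_2$. We apply \eqref{eq:taylor} with $v=0$ and $w=\tilde h$. The formula follows, since $\varrho(x/R)$ has a positive lower bound in this region.

Suppose that $r\ge R/2$. Then $\tilde h=h+4m\Psi\ee$, where $\Psi=R^{-1}\psi(x/R)$ and $\psi=|y|^{-1}-U_0$. As a function of $|y|$, $\psi$ vanishes for $|y|\ge1$ and satisfies $(|y|\psi)''=4\pi|y|\varrho$. Since $\varrho$ is non-increasing, integration from $|y|=1$ gives
\[
|\psi|+|\nabla\psi|+|\nabla^2\psi|\le C\varrho\qquad\text{for }|y|\ge\tfrac12 .
\]
Together with \eqref{eq:R}, this shows that
\[
\Delta\Psi=4\pi R^{-3}\varrho,\qquad |\Psi|_2\le CR^{-3}\varrho,\qquad |\partial\partial_t\Psi|\le C\sigma R^{-3}\varrho,
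\]
where $\varrho$ is evaluated at $x/R$. Since $\mathcal G(h)=0$, the formula follows from \eqref{eq:taylor} with $v=h$ and $w=4m\Psi\ee$.

For the metric $\eta$, the tensor $\ee$ is strictly positive on pairs of non-zero causal covectors with the same time orientation. Its trace reversal is positive definite. By compactness of the set of causal directions, both properties persist under perturbations of size $O(\sigma)$ of the tensor and of the metric. They imply the two energy conditions.
\end{proof}

\subsection{Geodesics and null infinity}

\begin{proposition}\label{prop:geodesics}
For small $\sigma$, the metric $g$ is globally hyperbolic and causally geodesically complete. Every inextendible null geodesic has one endpoint on $\scri^-$ and one on $\scri^+$.
\end{proposition}

\begin{proof}
By \eqref{eq:R}, \eqref{eq:hest}, and \eqref{eq:g},
\[
|g-\eta|\le\frac{Cm}{1+r},\qquad |\partial g|\le\frac{Cm}{(1+r)^2},\qquad |\partial_tg|\le\frac{C}{(1+|t|)R(t)} .
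\]
The first bound shows that causal curves satisfy $|dx/dt|\le2$. Hence the level sets of $t$ are Cauchy surfaces.

Let $\zeta$ be an affinely parametrized future causal geodesic. Its energy $\mathcal E=-g(\dot\zeta,\partial_t)$ is comparable to $\dot t$, and $\dot{\mathcal E}=-\frac12(\partial_tg)(\dot\zeta,\dot\zeta)$. Thus $|d\log\mathcal E/dt|\le C\sup_x|\partial_tg|$, which is integrable in $t$. So $\dot t$ lies between two positive constants, and $\zeta$ is complete.

Now let $\zeta$ be null, and parametrize it by $t$. Then $|x'|=1+O(m)$, and the geodesic equation gives $|x''|\le Cm(1+r)^{-2}$. Hence $(r^2)''\ge1$. For large $t$, therefore, $r$ is increasing and comparable to $t$. In particular $\zeta$ lies in $\mathcal V$, where $g-g_m=O_k(r^{-a})$.

On $\mathcal V$ we have $\mathcal L_{\Omega_i}g=O(r^{-a})$, so the angular momenta $g(\dot\zeta,\Omega_i)$ are bounded. It follows that $|\omega'|=O(r^{-2})$. The equation $g(\dot\zeta,\dot\zeta)=0$ then gives $dr_*/dt=1+O(r^{-2})$. Thus $\omega$ and $t-r_*$ converge as $t\to\infty$, and $\zeta$ has an endpoint on $\scri^+$. The argument for $t\to-\infty$ is the same.
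\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $T$ large and then $m$ small, and let $g$ be given by \eqref{eq:g}. Part (i) follows from Propositions~\ref{prop:DEC} and~\ref{prop:geodesics}. Part (ii) follows from Theorem~\ref{thm:vacuum} and \eqref{eq:hest}, and part (iv) from Proposition~\ref{prop:Killing}.

Since $\gamma<1$, every point of $\scri^\pm$ has a neighborhood whose intersection with $\R^4$ lies in $\mathcal V$. Derivatives in the coordinates $(t\mp r_*,z,\omega)$ are generated by
\[
\partial_t,\qquad -(r+m)^2\Big(\partial_r\pm\frac{r+m}{r-m}\partial_t\Big),\qquad \Omega_i .
\]
The Cartesian components of these fields are $O_p(r^2)$ for every $p$. Hence the components of $z^2(g-g_m)$ in these coordinates are $O(r^{2-a})$, and their derivatives of order $p\le k$ are $O(r^{2-a+p})$. Since $a>k+2$, they all tend to zero on $\scri^\pm$. Together with Proposition~\ref{prop:geodesics}, this proves (iii).
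\end{proof}

\begin{remark}
We do not expect these examples to be of class $C^\infty$ at null infinity. If $\phi(x)$ is a decaying static multipole solution of the scalar wave equation for $g_m$, then $t\phi$ is also a solution. Since $t=(t-r_*)+r+2m\log(r-m)$, its expansion at $\scri^+$ contains a logarithm when $m\ne0$. The order at which the logarithm appears grows with the order of the multipole.
\end{remark}

\end{document}
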